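\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathbf K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Pw}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\St}{\mathrm{St}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The largest unstable summand of a Madsen-Tillmann spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
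\maketitle

\begin{abstract}
Kashiwabara and Zare split $BSO(2n+1)_+$ off $MTO(2n)$, and $BSU(n+1)_+$ off $MTU(n)$ at primes not dividing $n+1$. We determine all summands of suspension spectra that split off $MTO(n)$ at the prime $2$, or off $MTU(n)$ at any prime. They are the summands of one spectrum $X(n)$, which is cut out of $BO(n)_+$ or $BU(n)_+$ by explicit linear equations over $\F_p$. For $MTO(n)$ this spectrum is trivial only when $n=1,3$, and we find the exact number of Steinberg summands $L(n)$ in it. For $MTU(n)$ we show that the condition $p\nmid n+1$ is necessary, whereas $BSp(n)_+$ splits off at every odd prime. We also determine the algebra of universally defined characteristic classes modulo nilpotent elements.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Let $\K$ be $O$ or $U$, and let $\gamma_n$ be the universal bundle over $B\K(n)$. The Madsen-Tillmann spectrum $MT\K(n)=B\K(n)^{-\gamma_n}$ of \cite{GMTW} comes with a map
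$$\omega:MT\K(n)\lra B\K(n)_+$$
induced by the zero section of $\gamma_n$. Cohomology classes of $\Omega^\infty MT\K(n)$ are characteristic classes of manifold bundles. With finite coefficients they are hard to compute, and one way to find them is to split a suspension spectrum off $MT\K(n)$.

Kashiwabara and Zare \cite{KZ1} used twisted transfers to split $BSO(n+1)_+$ off $MTO(n)$ for even $n$, and $BSU(n+1)_+$ off $MTU(n)$ at primes $p\nmid n+1$. They also showed that, at odd primes, $MTO(n)$ is $BO(n)_+$ for even $n$ and is contractible for odd $n$. In \cite{KZ2} they split off $MTO(n)$, at the prime $2$, a spectrum $\Sigma^{-n}D(n)$ whose cohomology is generated in degree $-n$, and proved that $MTO(2)\simeq BSO(3)_+\vee\Sigma^{-2}D(2)$. The odd-primary splitting of $MTU(1)$ goes back to Madsen and Schlichtkrull \cite{MS}; see also \cite{GMT}. For highly connected tangential structures, Pedersen and Senger \cite{PS} have a splitting of a different kind, after Postnikov truncation.

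These results leave open which other spaces, or stable summands of spaces, split off. We answer this for all $n$. Throughout, \textbf{either $\K=O$ and $p=2$, or $\K=U$ and $p$ is any prime}. Spectra are completed at $p$, and $k=\F_p$.

For a finite dimensional $k$-vector space $E$, let $R(E)=\bigoplus_nR_n(E)$ be the polynomial algebra over $k$ with one variable $[a]$ for each $a\in E$, including $a=0$. We call $a_1,\dots,a_n$ the \emph{weights} of the monomial $[a_1]\cdots[a_n]$.

\begin{defn}\label{def}
For $a\in E$, let $\pr:E\to E/ka$ be the projection, and put
$$\delta_a=\pr_*\circ\sum_{c\in k^\times}c^{-1}\frac{\partial}{\partial[ca]}\ :\ R_n(E)\lra R_{n-1}(E/ka).$$
Define
$$Z_n(E)=\bigcap_{a\in E}\ker\delta_a,\qquad \E_n=R_n(k^n)^{\Sigma_n},\qquad J_n=Z_n(k^n)^{\Sigma_n}.$$
\end{defn}

Note that $\delta_0=0$ for odd $p$, and $\delta_0=\partial/\partial[0]$ for $p=2$. The space $\E_n$ is a finite algebra, namely the algebra of natural endomorphisms of the functor $R_n$. We will see that $J_n$ is a right ideal, and that each idempotent of $\E_n$ determines a summand of $B\K(n)_+$. Choose an idempotent $e\in J_n$ which generates $J_n$ modulo the radical of $\E_n$, and call its summand $X(n)$. Our main result is the following.

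\begin{thm}[Subsection \ref{sec:main}]\label{main}
Up to equivalence, $X(n)$ does not depend on $e$.
\begin{enumerate}
\item $X(n)$ splits off $MT\K(n)$, with a retraction that factors through $\omega$.
\item Let $Y$ be a spectrum whose cohomology is an unstable module, for example any stable summand of a space. Then $Y$ splits off $MT\K(n)$ if and only if it splits off $X(n)$.
\item The indecomposable summands of $B\K(n)_+$ correspond to the simple left $\E_n$-modules $D$. The summand corresponding to $D$ occurs $\dim D$ times in $B\K(n)_+$ and $\dim J_nD$ times in $MT\K(n)$, the dimensions being taken over $\End(D)$.
\end{enumerate}
\end{thm}

The splittings of \cite{KZ1} recalled above come from a single element of $J_n$ (Remark \ref{rem:KZ}). To see how much the whole ideal adds, consider the Mitchell-Priddy spectrum $L(n)=\Sigma^{-n}Sp^{2^n}S^0/Sp^{2^{n-1}}S^0$. Let $\St_n$ be the Steinberg module of $GL_n(\F_2)$, and put $s_n=\dim\St_n^{\Sigma_n}$, with $s_0=1$.

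\begin{thm}[Subsection \ref{sec:O}]\label{thmO}
Let $\K=O$ and $n\geqslant1$.
\begin{enumerate}
\item $L(n)$ occurs exactly $s_n$ times in $BO(n)_+$, and exactly $s_n-s_{n-1}$ times in $MTO(n)$. Both numbers are asymptotic to $2^{n(n-1)/2}/n!$.
\item For even $n$, the number $b_n$ of copies of $L(n)$ in $BSO(n+1)_+$ is asymptotic to $s_n/(n+1)$. The spectrum $X(n)$ is strictly larger than $BSO(n+1)_+$ for $n=4,6$ and for all large even $n$.
\item $X(n)$ is contractible if and only if $n=1$ or $3$.
\end{enumerate}
\end{thm}

The first values are as follows.
$$
\begin{array}{|l|c|c|c|c|c|c|c|}\hline
n&1&2&3&4&5&6&7\\ \hline
\text{copies of $L(n)$ in } BO(n)_+&1&1&1&2&7&42&403\\
\text{copies of $L(n)$ in } MTO(n)&0&0&0&1&5&35&361\\
\text{copies of $L(n)$ in the summand of \cite{KZ1}}&-&0&-&0&-&6&-\\ \hline
\end{array}
$$

In the unitary case we obtain summands with no condition on $n+1$, and a converse to the theorem of \cite{KZ1}.

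\begin{thm}[Subsection \ref{sec:U}]\label{thmU}
Let $\K=U$ and $n\geqslant1$.
\begin{enumerate}
\item Let $p$ be odd. Then $BSp(n)_+$ splits off $MTU(n)$. So does a summand of $BU(n)_+$ whose cohomology is spanned by the monomial symmetric functions with no exponent congruent to $-1$ modulo $p-1$.
\item $BSU(n+1)_+$ splits off $MTU(n)$ only if $p\nmid n+1$.
\end{enumerate}
\end{thm}

Finally, for $x\in H^{>0}B\K(n)$, let $\overline\nu_x\in H^*\Omega_0^\infty MT\K(n)$ be the cohomology suspension of $\omega^*x$. These are the universally defined characteristic classes of \cite{RW,KZ1}. For $\K=O$ and even $n$, their relations were found in \cite{KZ1} on the subspace $H^*BSO(n+1)$, which has asymptotic density $1/(n+1)$. Further relations, complete for $n=2$, are in \cite{KZ2}. See \cite{GMT} for $MTU(1)$ and \cite{Eb} for rational results. A monomial $[a_1]\cdots[a_n]$ acts on symmetric polynomials by $x\mapsto x(a_1,\dots,a_n)$. We write $f^*$ for the resulting action of $f\in R_n(E)$.

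\begin{thm}[Section \ref{sec:char}]\label{thmchar}
Let $n\geqslant1$, and let $N\subset H^*B\K(n)$ be the common kernel of the maps $f^*$ with $f\in Z_n(k^n)$.
\begin{enumerate}
\item For homogeneous $x$ of positive degree, $\overline\nu_x$ is nilpotent if and only if $x\in N$.
\item Let $\{x_i\}$ be a homogeneous basis of $H^{>0}B\K(n)$ modulo $N$ and $p$-th powers. The classes $\overline\nu_{x_i}$ are algebraically independent, and generate all the $\overline\nu_x$ modulo nilpotent elements.
\item We have
$$\liminf_{j\to\infty}\frac{\dim (H^*B\K(n)/N)^{\leqslant j}}{\dim H^{\leqslant j}B\K(n)}\geqslant 1-\frac{n}{(p-1)p^{n-1}}.$$
\end{enumerate}
\end{thm}

\begin{description}
\item[Contribution of this paper] The two main steps are Proposition \ref{realise}, which realises $Z_n(E)$ by maps into $MT\K(n)$, and Proposition \ref{reduce}, which lets us pass from abelian groups to $\K(n)$. They use several older ideas. For $p=2$ and monomials whose weights form a basis, the $\delta_a$ make up the differential of L\"u and Tan \cite{LT}, who realised its cycles by generalised real Bott manifolds. Its simplicial description is due to Chen, L\"u and Tan \cite{CLT}. Closing up fixed point data by projective bundles is a method of Conner, Floyd and Stong \cite{CF,St}. Proposition \ref{reduce} is modelled on Green's vertices and the Brauer construction \cite{Br}, and the passage from endomorphism algebras to summands follows Harris and Kuhn \cite{HK}. We do not decompose the complement of $X(n)$, and we do not decide which nilpotent classes $\overline\nu_x$ vanish.

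\item[Organisation of the paper] Section \ref{sec:rec} sets up the algebra. Section \ref{sec:thom} shows that the equations $\delta_a=0$ are necessary and constructs the maps we need. The splitting theorems are proved in Section \ref{sec:split}, and Section \ref{sec:char} treats characteristic classes.

\item[Notations and conventions] Cohomology has coefficients in $k$, and $\A$ is the Steenrod algebra. A pointed space stands for its completed suspension spectrum. ``Splits off'' means ``is a wedge summand of''. The number of times $Y$ occurs in a spectrum is the largest $m$ such that a wedge of $m$ copies of $Y$ splits off. Bundles and representations are real for $\K=O$ and complex for $\K=U$.
\end{description}

\section{Recollections on unstable modules and functors}\label{sec:rec}

\subsection{Symbols}
Let $T=\K(1)^r$, let $V\subset T$ be the subgroup of elements of order dividing $p$, and let $E$ be the space of mod $p$ Euler classes of characters of $T$. Then $H^*BT$ is the symmetric algebra $S(E)$, and it embeds in $H^*BV$. Every linear map between such spaces $E$ is induced by a homomorphism of groups. For the diagonal subgroup of $\K(n)$ we have $E=k^n$, with basis $t_1,\dots,t_n$, and $\omega^*$ is the inclusion of $\A$-modules
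$$H^*B\K(n)=k[t_1,\dots,t_n]^{\Sigma_n}\subset (t_1\cdots t_n)^{-1}k[t_1,\dots,t_n]^{\Sigma_n}=H^*MT\K(n).$$
We write $\Pw^j$ for $Sq^j$ if $\K=O$, for $Sq^{2j}$ if $\K=U$ and $p=2$, and for the reduced power if $p$ is odd. The total operation satisfies $\Pw(t_i)=t_i+t_i^p$.

We use three theorems, all of which can be found in \cite{Sch}.
\begin{enumerate}
\item[(U1)] $H^*BV$ is an injective unstable module (Carlsson, Miller, Lannes-Zarati).
\item[(U2)] The $\A$-linear maps $H^*BV'\to H^*BV$ are spanned by those induced by homomorphisms $V\to V'$ (Adams-Gunawardena-Miller).
\item[(U3)] A homogeneous element of an unstable algebra which is killed by every $\A$-linear map to every $H^*BV$ is nilpotent (Lannes-Schwartz).
\end{enumerate}

\begin{lmm}\label{symbol}
Substitution of weights, $f\mapsto f^*$, is an isomorphism
$$R_m(E)\otimes k[E^s]\cong\Hom_\A\big(H^*(B\K(m)\times B\K(1)^s),H^*BV\big).$$
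In particular, all these maps take values in $S(E)$.
\end{lmm}
\begin{proof}
The source embeds in $H^*B(\Z/p)^{m+s}$, so (U1) and (U2) give surjectivity. Distinct basis elements give distinct ring homomorphisms to the domain $S(E)$. These are linearly independent by Dedekind's lemma.
\end{proof}

We call $f$ the \emph{symbol} of $f^*$, and of any stable map out of $BT_+$ which induces $f^*$. The symbol of a map $BT_+\to MT\K(m)\wedge B\K(1)^s_+$ is that of its composite with $\omega\wedge1$. The symbol of a map out of $B\K(n)_+$ is that of its restriction to the diagonal subgroup. The Whitney sum maps $MT\K(m)\wedge MT\K(m')\to MT\K(m+m')$ are compatible with $\omega$, so they multiply symbols.

\subsection{Permutation functors}
Our functors go from finite dimensional $k$-vector spaces to $k$-vector spaces. For $W\leqslant GL(E)$, put
$$\Phi_{E,W}(E')=k[\Hom(E,E')/W].$$
By Yoneda's lemma, maps $\Phi_{E,W}\to F$ are the same as elements of $F(E)^W$, and we identify the two. The rings $\End(\Phi_{E,W})$ are finite, so the Krull-Schmidt theorem holds for summands of these functors.

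If $W'\leqslant W$ and $x\in F(E)^{W'}$, then $\tr_{W'}^Wx=\sum_{w\in W/W'}wx$ factors through $\Phi_{E,W'}$. In particular $\Phi_{E,W}$ is a summand of $\Phi_{E,W'}$ when the index is prime to $p$. We call $\tr_{W'}^Wx$ a \emph{proper transfer} if $W'\ne W$.

We have $R_n=\Phi_{k^n,\Sigma_n}$, where $u:k^n\to E$ gives the monomial $[u]=\prod_i[u(t_i)]$. Hence $\End(R_n)=\E_n$, with $\alpha$ acting by $[u]\mapsto u_*\alpha$.

For a spectrum $Y$, put $F_Y(E)=\Hom_\A(H^*Y,S(E))$. Lemma \ref{symbol} gives $F_{B\K(n)_+}=R_n$ and $F_{BT_+}=\Phi_{E,1}$. It also shows that $\alpha\mapsto\alpha^*$ is an anti-isomorphism $\E_n\to\End_\A(H^*B\K(n))$. For summands $Y$ of $B\K(n)_+$ or $BT_+$, we recover $H^*Y$ as $\Hom(F_Y,S)$.

Finally, write $f\in R_n(E)$ as $\sum f_{E'}$, where $f_{E'}$ collects the monomials whose weights span the subspace $E'$. If $a\notin E'$, then $\delta_af_{E'}=0$. If $a\in E'$, the weights of each monomial of $\delta_af_{E'}$ span $E'/ka$. Therefore
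\begin{equation}\label{span}
f\in Z_n(E)\iff f_{E'}\in Z_n(E')\text{ for all }E'\subset E.
\end{equation}

\section{Thom spectra, projective bundles and transfers}\label{sec:thom}

\subsection{Consequences of instability}
The first lemma is a standard property of localisations; compare \cite{DW}.

\begin{lmm}\label{unstable}
Every unstable submodule of $H^*MT\K(n)$ lies in $H^*B\K(n)$.
\end{lmm}
\begin{proof}
Let $z=y/(t_1\cdots t_n)$ lie in such a submodule. Then $\Pw(z)$ is a Laurent polynomial, and
$$\Pw(z)\prod_i(t_i+t_i^p)=y(t_1+t_1^p,\dots,t_n+t_n^p).$$
Substitute for $t_i$ a root of $1+t^{p-1}$ in $\overline k$. The left side vanishes, so $y$ vanishes on $t_i=0$. Thus every $t_i$ divides $y$.
\end{proof}

The next lemma rests on the identity underlying the Singer construction.

\begin{lmm}\label{necessary}
Let $f\in R_m(E)\otimes k[E^s]$. Suppose that $f^*$ extends to an $\A$-linear map
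$$\psi:H^*(MT\K(m)\wedge B\K(1)^s_+)\lra H^*BV.$$
Then $(\delta_a\otimes\pr_*)f=0$ for all $a\in E$.
\end{lmm}
\begin{proof}
We may assume $m\geqslant1$. Let $y$ be a homogeneous polynomial of degree $d$ in $m+s-1$ variables, symmetric in the first $m-1$. The element
$$z=\sum_{i=1}^mt_i^{-1}\,y(t_1,\dots,\widehat{t_i},\dots,t_{m+s})$$
lies in the source of $\psi$ and has polynomial degree $d-1$. By instability, $\psi(\Pw^{d+j}z)=0$ for $j\geqslant1$. The Cartan formula and $\Pw^r(t^{-1})=(-1)^rt^{(p-1)r-1}$ give
$$\Pw^{d+j}z=(-1)^j\sum_{i=1}^mt_i^{(p-1)j-1}\,y\big((t_l^p-t_i^{p-1}t_l)_{l\ne i}\big).$$
This is a polynomial, so $f^*$ kills it.

Let $\theta_a:S(E/ka)\to S(E)$ be the injective ring map given by $b\mapsto b^p-a^{p-1}b$ on $E/ka$. Grouping the terms by the span of the weight substituted for $t_i$, we get
$$\sum_a(a^{p-1})^{j-1}\,a^{p-2}\,\theta_a\Big(\big((\delta_a\otimes\pr_*)f\big)^*y\Big)=0\qquad(j\geqslant1).$$
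Here $a$ runs over one generator of each line in $E$, and also over $a=0$ if $p=2$, with $0^0=1$. The elements $a^{p-1}$ are distinct. By the Vandermonde determinant, $((\delta_a\otimes\pr_*)f)^*y=0$ for each $a$. As $y$ is arbitrary, Lemma \ref{symbol} finishes the proof.
\end{proof}

\subsection{Projective bundles}

\begin{lmm}\label{projective}
Let $0\leqslant d\leqslant s$ and $w_1,\dots,w_s\in k$, with $w_1,\dots,w_d\ne0$. Put $w_0=1$ and $t_0=0$. There is a map $\Gamma:B\K(1)^s_+\to MT\K(d)\wedge B\K(1)^{s-d}_+$ with symbol
\begin{equation}\label{gamma}
\sum_{j=0}^dw_j^{-1}\prod_{\substack{0\leqslant l\leqslant d\\ l\ne j}}[t_l-w_lw_j^{-1}t_j]\ \otimes\ (t_l-w_lw_j^{-1}t_j)_{l>d}.
\end{equation}
\end{lmm}
\begin{proof}
Regard each $w_l$ as an integer in $[0,p-1]$. Choose line bundles $L_l$ over $B\K(1)^s$ with Euler class $w_l^{-1}t_l$ for $0\leqslant l\leqslant d$, and $t_l$ for $l>d$. Let $\pi:\PP\to B\K(1)^s$ be the projective bundle of $L_0\oplus\dots\oplus L_d$, and let $\lambda$ be the dual of its tautological line bundle. The vertical tangent bundle $T_\pi$ satisfies
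$$T_\pi\oplus1\cong\bigoplus_{l=0}^dL_l\otimes\lambda.$$
The homogeneous coordinates $z_l$ are sections of $L_l\otimes\lambda$ with no common zero. Hence the section $(z_l^{w_l})_l$ gives a splitting
$$\bigoplus_{l=0}^d(L_l\otimes\lambda)^{\otimes w_l}\cong\eta\oplus1,$$
with $\eta$ of rank $d$.

The power maps define a map from the fibrewise one-point compactification of $T_\pi\oplus1$ to that of $\eta\oplus1$, of degree $w=w_1\cdots w_d$ on each fibre. (For $p=2$ it is the identity.) Its fibrewise dual gives a map $\PP^{-\eta}\to\PP^{-T_\pi}$, which is multiplication by $w$ under the Thom isomorphisms. It is therefore an equivalence at $p$. Let $\Gamma$ be the composite
$$B\K(1)^s_+\lra\PP^{-T_\pi}\simeq\PP^{-\eta}\lra MT\K(d)\wedge B\K(1)_+^{s-d}.$$
The first map is the Pontrjagin-Thom map. The last classifies $\eta$ and the line bundles $L_l\otimes\lambda^{\otimes w_l}$ for $l>d$.

In cohomology, $(\omega\wedge1)\Gamma$ sends a characteristic class $x$ of these bundles to $w^{-1}\pi_!(e(\eta)x)$. The Whitney formula gives
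$$w^{-1}e(\eta)=\sum_{j=0}^dw_j^{-1}\prod_{\substack{0\leqslant l\leqslant d\\ l\ne j}}e(L_l\otimes\lambda).$$
The $j$-th product is dual to the section $\PP(L_j)$ of $\pi$. On this section $\lambda=L_j^{-1}$, so the roots of $\eta$ and the Euler classes of the remaining line bundles are those in the $j$-th term of \eqref{gamma}.
\end{proof}

For a monomial $\xi=[a_1]\cdots[a_d]$, put
$$\Pi(\xi)=\xi+\sum_{j=1}^d[-a_j]\prod_{l\ne j}[a_l-a_j].$$
The case $d=s$, $w_l=1$ of the proof shows the following. If $\rho$ is a representation of $T$ with weights $a_1,\dots,a_d$, then the Madsen-Tillmann-Weiss map $BT_+\to MT\K(d)$ of the bundle with fibre $\PP(1\oplus\rho)$ has symbol $\Pi(\xi)$.

\subsection{Realisation over abelian groups}

\begin{prop}\label{realise}
$Z_n(E)$ is exactly the set of symbols of maps $BT_+\to MT\K(n)$.
\end{prop}
\begin{proof}
Symbols lie in $Z_n(E)$ by Lemma \ref{necessary}. For the converse, choose a basis $x_1,\dots,x_r$ of $E$, and let $E_i$ be the span of $x_1,\dots,x_i$. Say that a map
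$$\phi:BT_+\lra MT\K(m)\wedge B\K(1)_+^{n-m}$$
has \emph{level $i$} if its symbol lies in $R_m(E_i)\otimes k[\beta_1\times\dots\times\beta_{n-m}]$ for some non-zero cosets $\beta_l\in E/E_i$. Let $|\phi|\in R_n(E)$ be the image of the symbol under multiplication. Since the $\beta_l$ do not meet $E_i$, Lemma \ref{necessary} gives
\begin{equation}\label{level}
\delta_a|\phi|=0\qquad\text{for }a\in E_i.
\end{equation}
Let $f\in Z_n(E)$. We show by induction on $i$ that $f$ is a linear combination of elements $|\phi|$ with $\phi$ of level $i$. A map of level $r$ has $m=n$, so this will prove the proposition.

For $i=0$, consider a monomial $[0]^m[b_1]\cdots[b_{n-m}]$ of $f$, with all $b_l\ne0$. If $p=2$, then $m$ is even because $\delta_0f=0$. Let $M$ be $(\R P^2)^{m/2}$ if $\K=O$, let it be $(\C P^2)^{m/2}$ if $\K=U$ and $p=2$, and let it be $(\C P^1)^m$ if $p$ is odd. The Pontrjagin-Thom map $S^0\to MT\K(m)$ of $M$ has symbol $\chi(M)[0]^m$, and $p\nmid\chi(M)$. Smashing with a map classifying line bundles with Euler classes $b_l$ realises a unit multiple of the monomial at level $0$.

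Now let $f=\sum c_\phi|\phi|$, with each $\phi$ of level $i-1$. For a given $\phi$, order its cosets so that $\beta_l\subset E_i$ exactly when $l\leqslant d$. The $x_i$-coordinate takes a constant value $w_l$ on $\beta_l$, and $w_l\ne0$ for $l\leqslant d$. Compose $\phi$ with $1\wedge\Gamma$ and the Whitney sum map. By \eqref{gamma}, the result $\phi'$ has level $i$.

The term $j=0$ of \eqref{gamma} contributes $|\phi|$ to $|\phi'|$. In each other term, the weight with $l=0$ lies in $-x_i+E_{i-1}$. All its other weights lie in the hyperplane $E'$ on which the $x_i$-coordinate vanishes. Hence
$$\sum c_\phi|\phi'|-f=\sum_{a\in-x_i+E_{i-1}}[a]\,g_a,\qquad g_a\in R_{n-1}(E').$$
Apply $\delta_a$ for one of these $a$. The left side gives zero by \eqref{level}. The right side gives the image of $g_a$ under the isomorphism $R(E')\cong R(E/ka)$. So every $g_a$ is zero, and $f=\sum c_\phi|\phi'|$.
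\end{proof}

It follows that $Z_n$ is a subfunctor of $R_n$, and that $J_n=\Hom(R_n,Z_n)$ is a right ideal of $\E_n$. Also $Z(E)=\bigoplus_nZ_n(E)$ is a subring of $R(E)$, by the Leibniz rule.

\subsection{Transfers to subgroups of $\K(n)$}

\begin{prop}\label{transfer}
Let $P\leqslant\Sigma_n$ be a $p$-subgroup, and let $\xi\in R_d(k^n)$ be a monomial fixed by $P$, with $d\leqslant n$.
\begin{enumerate}
\item If $d=n$, then $\tr_P^{\Sigma_n}\xi$ is the symbol of a self-map of $B\K(n)_+$. Consequently, every element of $\E_n$ is the symbol of a self-map.
\item If $f\in Z_{n-d}((k^n)^P)$, then $\tr_P^{\Sigma_n}(f\,\Pi(\xi))$ is the symbol of a map $B\K(n)_+\to MT\K(n)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $T$ be the diagonal subgroup. We first find a closed subgroup $G$, with $T\rtimes P\leqslant G\leqslant\K(n)$, such that
\begin{enumerate}
\item[(a)] the $T$-fixed set of $\K(n)/G$ is $\Sigma_n/P$;
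\item[(b)] each $P$-orbit in $k^n$ is the set of weights of a representation of $G$, each weight occurring once.
\end{enumerate}
For $\K=U$, take $G=T\rtimes P$. Then (a) holds because $T$ is the identity component of $G$. For (b), use the span of the corresponding monomials in the symmetric algebra of $\C^n$, with exponents in $[0,p-1]$.

For $\K=O$, note that the transpositions in $P$ are disjoint, as $P$ is a $2$-group. They divide $\{1,\dots,n\}$ into blocks $I$ of size one or two. Put $G_0=\prod_IO(\R^I)$ and $G=G_0P$.

Every reflection in $G$ lies in $G_0$. Indeed, a reflection which moves a subspace $\R^I$ fixes no non-zero vector in it, so $|I|=1$. It then exchanges two singleton blocks $\{i\},\{j\}$ and preserves all other blocks. Thus $P$ contains the product of $(ij)$ with some transpositions within blocks. This gives $(ij)\in P$, a contradiction.

A conjugate of $T$ in $G$ is generated by the reflections along $n$ orthogonal lines. Each of these lines lies in some $\R^I$, so the subgroup is conjugate to $T$ by an element of $G_0$. The normaliser $T\rtimes\Sigma_n$ of $T$ meets $G$ in $T\rtimes P$, and (a) follows. For (b), index the standard basis of $\Lambda^*\R^n=\bigotimes_I\Lambda^*\R^I$ by its weights, which are the elements of $k^n$. The span of a $P$-orbit is stable under $P$ and under each $O(\R^I)$.

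Now consider the Becker-Gottlieb transfer $B\K(n)_+\to BG_+$. We use the double coset formula \cite{Fe}, \cite[Chapter IV]{LMS}. It expresses the restriction of this transfer to $BT_+$ as the sum of the conjugation maps indexed by $(\K(n)/G)^T$, plus maps which factor through transfers $BT_+\to BT'_+$ to proper closed subgroups. The latter transfers vanish in cohomology. For $\K=U$, this is because the fibre $T/T'$ is a torus of positive dimension and the vertical tangent bundle is trivial. For $\K=O$, restriction to $T'$ is onto and the index is even. By (a), precomposing a map out of $BG_+$ with the transfer therefore applies $\tr_P^{\Sigma_n}$ to the symbol of its restriction to $BT_+$.

By (b), $\xi$ is the monomial of weights of a representation $\rho$ of $G$. For (1), compose the transfer with $B\rho$. The $\Sigma_n$-orbit sums of monomials span $\E_n$, and each is a unit multiple of $\tr_P^{\Sigma_n}\xi$, with $P$ a Sylow $p$-subgroup of the stabiliser of $\xi$.

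For (2), property (b) extends a basis of $(k^n)^P$ to characters of $G$. Proposition \ref{realise} then gives a map $BG_+\to MT\K(n-d)$ whose restriction to $BT_+$ has symbol $f$. Multiply it by the Madsen-Tillmann-Weiss map of the $G$-manifold $\PP(1\oplus\rho)$, and precompose with the transfer.
\end{proof}

\section{The unstable summands of Madsen-Tillmann spectra}\label{sec:split}

\subsection{Reduction modulo the radical}
The construction in Proposition \ref{realise} depends on a basis, so it does not respect the symmetries of a symbol. We now show that, for the purpose of splitting, the symbols of Proposition \ref{transfer}(2) are enough.

Fix an indecomposable summand $F$ of $R_n$. It is a summand of $\Phi_{E,Q}$ for some $p$-group $Q\leqslant GL(E)$, for example a Sylow subgroup of $\Sigma_n$ acting on $k^n$. Choose such a pair with $\dim E$ minimal, and then with $|Q|$ minimal. Write $\Phi=\Phi_{E,Q}$.

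Call a map of functors \emph{negligible} if the identity of $F$ does not factor through it. As $\End(F)$ is local, negligible maps form a two-sided ideal. By minimality, proper transfers to $Q$ are negligible. So are maps which factor through $\Phi_{E',Q'}$, with $Q'$ a $p$-group and $\dim E'<\dim E$.

\begin{lmm}\label{cosets}
Let $g\in\End(E)$, and suppose that the coset $gQ\in\Phi(E)$ is fixed by $Q$.
\begin{enumerate}
\item If $g$ is singular, then $gQ$ is negligible.
\item If $g$ induces the identity on $E^Q$ and on $E/E^Q$, then $gQ-Q$ is negligible.
\end{enumerate}
\end{lmm}
\begin{proof}
The subspace $gE$ is stable under $Q$. If $Q'$ is the image of $Q$ in $GL(gE)$, then $gQ$ factors through $\Phi_{gE,Q'}$. This proves (1).

Let $I\subset\End(\Phi)=\Phi(E)^Q$ be the ideal of negligible maps. It contains the radical, since $a\varphi b=1_F$ makes $ba\varphi$ a non-zero idempotent. Hence $\End(\Phi)/I$ is semisimple.

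The space $\Phi(E)^Q$ is spanned by proper transfers, singular fixed cosets, and cosets $gQ$ with $g$ in the normaliser $W$ of $Q$ in $GL(E)$. So $\End(\Phi)/I$ is a quotient of $k[W]^{\mathrm{op}}$. The elements of $W$ which act trivially on $E^Q$ and $E/E^Q$ form a normal $p$-subgroup. Its augmentation ideal generates a nilpotent ideal of $k[W]$, which vanishes in a semisimple quotient. This proves (2).
\end{proof}

A monomial of $R(E)$ fixed by $Q$ factors uniquely as $\mu\xi$, where $\mu\in R(E^Q)$ and $\xi$ has no weights in $E^Q$. We call a fixed monomial such as $\xi$ \emph{moving}. Its weights form a union, with repetitions, of non-trivial $Q$-orbits.

\begin{lmm}\label{translate}
Let $\xi,\xi'$ be moving monomials with the same image in $R(E/E^Q)$, and let $\mu\in R(E^Q)$ be a monomial with $\deg\mu\xi=n$. Then $\mu\xi-\mu\xi'$ is negligible.
\end{lmm}
\begin{proof}
Two $Q$-orbits whose images in $E/E^Q$ meet differ by translation by an element of $E^Q$. So the orbits in $\xi$ and $\xi'$ can be matched by such translations. This gives a permutation action of $Q$ on $k^n$, and $Q$-linear maps $u,u':k^n\to E$ with $[u]=\mu\xi$ and $[u']=\mu\xi'$. The map $u-u'$ takes values in $E^Q$, kills the fixed basis vectors, and is constant on each orbit of basis vectors. Non-trivial orbits have size divisible by $p$, so $u-u'$ kills $(k^n)^Q$.

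Since $F$ is a summand of $\Phi$, it suffices to show that $\tau([u]-[u'])$ is negligible for every $\tau:R_n\to\Phi$. Regard $\tau$ as an element of $\Phi(k^n)^{\Sigma_n}$, so that $\tau([u])=u_*\tau$. As $\tau$ is $Q$-invariant, it is a combination of proper transfers and of $Q$-fixed cosets $hQ$, with $h:E\to k^n$. The maps $u_*$ and $u'_*$ take proper transfers to proper transfers.

For a fixed coset $hQ$ we have $h(E^Q)\subset(k^n)^Q$. Thus $uh$ and $u'h$ preserve $E^Q$, and induce the same maps on $E^Q$ and on $E/E^Q$. So either both are singular or both are invertible. In the first case, apply Lemma \ref{cosets}(1). In the second, both normalise $Q$, and Lemma \ref{cosets}(2) applies to $(uh)^{-1}u'h$. In either case $uhQ-u'hQ$ is negligible.
\end{proof}

\begin{prop}\label{reduce}
Every $f\in Z_n(E)^Q$ differs by a negligible map $\Phi\to R_n$ from an element
$$g=\sum_\xi f_\xi\,\Pi(\xi),$$
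where the $\xi$ are moving monomials and $f_\xi\in Z_{n-\deg\xi}(E^Q)$.
\end{prop}
\begin{proof}
Let $f'$ be the part of $f$ supported on $Q$-fixed monomials. Then $f-f'$ is a sum of proper transfers. Among the moving monomials with a given image $\overline\xi\in R(E/E^Q)$, choose one representative $\xi$. Replace each moving factor in $f'$ by its representative. This gives $\sum f_\xi\,\xi$ with $f_\xi\in R(E^Q)$, and the change is negligible by Lemma \ref{translate}. The terms of $\Pi(\xi)-\xi$ are indexed by a $Q$-set without fixed points, so $f_\xi(\Pi(\xi)-\xi)$ is a sum of proper transfers. Thus $f-g$ is negligible.

It remains to show that $\delta_af_\xi=0$ for $a\in E^Q$. The map $\delta_a$ is $Q$-equivariant and kills $f$, so $\delta_af'$ is a sum of proper transfers. In a proper transfer, each fixed monomial has coefficient zero. But $\delta_af'$ is a combination of fixed monomials. Hence $\delta_af'=0$.

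Consider the ring map
$$R(E/ka)\lra R(E^Q/ka)\otimes R(E/E^Q)$$
which sends variables with weight in $E^Q/ka$ to the first factor, and projects the others to the second. It takes $\delta_af'$ to $\sum\delta_af_\xi\otimes\overline\xi$. The monomials $\overline\xi$ are distinct, so each $\delta_af_\xi$ is zero.
\end{proof}

\subsection{The largest summand: Proof of Theorem \ref{main}}\label{sec:main}
Write $B=B\K(n)_+$, and let $J'\subset\E_n$ be the set of symbols of maps $B\to MT\K(n)$. It is a right ideal by Proposition \ref{transfer}(1), and $J'\subset J_n$ by Lemma \ref{necessary}.

\begin{prop}\label{radical}
We have $J_n\subset J'+\rad\E_n$.
\end{prop}
\begin{proof}
Decompose $R_n$ into indecomposable summands $F$, with inclusions $i_F$ and projections $\pi_F$. For $\alpha\in J_n$, it suffices to treat each $\alpha i_F\pi_F$. Choose $\Phi=\Phi_{E,Q}$ for $F$ as above, with maps $\iota:F\to\Phi$ and $\kappa:\Phi\to F$ such that $\kappa\iota=1$. Put
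$$f=\alpha i_F\kappa\in Z_n(E)^Q,\qquad\tau=\iota\pi_F:R_n\to\Phi.$$
Then $\alpha i_F\pi_F=f\tau$. Let $g$ be given by Proposition \ref{reduce}.

For any $\beta\in\E_n$, the endomorphism $\pi_F\beta(f-g)\iota$ of $F$ is not invertible, so it is nilpotent. Then $\beta(f-g)\tau$ is nilpotent too. Hence $(f-g)\tau\in\rad\E_n$.

The element $\tau\in\Phi(k^n)^{\Sigma_n}$ is a combination of elements $\tr_P^{\Sigma_n}(hQ)$, where $P$ is a Sylow $p$-subgroup of the stabiliser of $hQ$. So $g\tau$ is a combination of elements
$$\tr_P^{\Sigma_n}(h_*g)=\sum_\xi\tr_P^{\Sigma_n}\big(h_*f_\xi\cdot\Pi(h_*\xi)\big).$$
Since $Ph\subset hQ$, the monomial $h_*\xi$ is fixed by $P$, and $h(E^Q)\subset(k^n)^P$. In particular $h_*f_\xi\in Z((k^n)^P)$. Proposition \ref{transfer}(2) gives $g\tau\in J'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $e\in\E_n$ be an idempotent. By Proposition \ref{transfer}(1), it is the symbol of a self-map $\phi$ of $B$. The map from $B$ to the wedge of the completed telescopes of $\phi$ and $1-\phi$ is a cohomology isomorphism, hence an equivalence. We write $eB$ for the first telescope. Its cohomology is the image of $e^*$. Since all $\A$-endomorphisms of $H^*B$ are realised, decompositions of $B$, and equivalences between its summands, correspond to those of $R_n$.

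The image of $J_n$ in the semisimple algebra $\E_n/\rad\E_n$ is generated, as a right ideal, by an idempotent. By Proposition \ref{radical}, this idempotent lifts to an element of $J'$. As $\E_n$ is finite, some power $e_0\in J'$ of that element is idempotent. So $e_0$ is one admissible choice of $e$.

Let $e$ be any admissible choice, and let $e'\in J_n$ be an idempotent. Then $ee'\equiv e'$ modulo the radical, so $e'ee'$ is invertible in $e'\E_ne'$. Thus
\begin{equation}\label{maximal}
e'B\text{ splits off }eB\qquad\text{for every idempotent }e'\in J_n.
\end{equation}
In particular, any two choices of $X(n)$ split off each other. They have finite type, so they are equivalent.

Choose $\phi:B\to MT\K(n)$ with symbol $e_0$. The composite
$$e_0B\lra B\stackrel{\phi}{\lra}MT\K(n)\stackrel{\omega}{\lra}B\lra e_0B$$
is a cohomology isomorphism. This proves (1), and one direction of (2).

Conversely, suppose that $H^*Y$ is unstable, and that $i:Y\to MT\K(n)$ has a retraction $r$. By Lemma \ref{unstable}, $r^*=\omega^*\sigma$ for an $\A$-linear map $\sigma:H^*Y\to H^*B$. Then $i^*\omega^*\sigma=1$, so $\sigma i^*\omega^*$ is an idempotent endomorphism of $H^*B$. It extends over $H^*MT\K(n)$, so its symbol $e'$ lies in $J_n$ by Lemma \ref{necessary}. The composite of $\omega i$ with $B\to e'B$ is a cohomology isomorphism. Now \eqref{maximal} completes the proof of (2).

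Finally, the indecomposable summand corresponding to a simple module $D$ occurs $\dim_{\End(D)}eD$ times in $eB$. For admissible $e$ we have $eD=J_nD$, so (3) follows from (2).
\end{proof}

\begin{rem}\label{rem:KZ}
The element $\Pi([t_1]\cdots[t_n])\in J_n$ has square $n+1$ times itself, so it gives an idempotent when $p\nmid n+1$. It is the symbol of projective $n$-space, the fibre used in \cite{KZ1}.

For $\K=O$ and $n\geqslant1$, every $\A$-linear map $H^*\Sigma^{-n}D(n)\to H^*X(n)$ is zero. As in \cite{KZ2}, the two splittings therefore combine by a triangular matrix, and $X(n)\vee\Sigma^{-n}D(n)$ splits off $MTO(n)$.
\end{rem}

\subsection{Orthogonal groups: Proof of Theorem \ref{thmO}}\label{sec:O}
Let $G=GL_n(\F_2)$. We recall the facts we need about $\St_n$; see \cite{Hu}. It is absolutely simple, projective and injective. Its invariants under the unipotent radical of a parabolic subgroup with Levi factor $GL_j\times GL_{n-j}$ are $\St_j\otimes\St_{n-j}$. The character $\chi_{\St}$ of its lift to characteristic zero vanishes on elements of even order. On an element of odd order with centraliser $\prod_iGL_{m_i}(\F_{2^{d_i}})$, its value is
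\begin{equation}\label{character}
(-1)^{n-\sum m_i}\prod_i2^{d_im_i(m_i-1)/2}.
\end{equation}
The Steinberg idempotent splits $L(n)\vee L(n-1)$ off $B(\Z/2)^n_+$, and $L(n)$ is indecomposable \cite{MP1,HK}.

\begin{proof}[Proof of Theorem \ref{thmO}(1)]
For a functor $F$, let $\overline F$ be the quotient of $F(k^n)$ by the images of all singular endomorphisms of $k^n$. Then $\overline\Phi_{k^n,W}=k[G/W]$. A $G$-map $k[G/W]\to k[G/W']$ is a $W$-invariant element of $k[G/W']\subset\Phi_{k^n,W'}(k^n)$, so it lifts to a map of functors. Hence $F\mapsto\overline F$ is full on summands of these functors. It follows that an indecomposable summand $F$ with $\overline F\ne0$ has $\overline F$ indecomposable, and is determined by $\overline F$.

The functor $F_{L(n)}$ is indecomposable by (U2). We have $\overline F_{L(n-1)}=0$, since $L(n-1)$ splits off $B(\Z/2)^{n-1}_+$. Thus $\overline F_{L(n)}=\St_n$. By Lemma \ref{symbol}, every map $F_{L(n)}\to R_n$ comes from a stable map. Therefore $L(n)$ occurs in a summand $Y$ of $BO(n)_+$ as often as $\St_n$ occurs in $\overline F_Y$. For $Y=BO(n)_+$, this number is $s_n$.

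Let $C\subset Z_n(k^n)$ be the subspace supported on monomials whose weights form a basis. By \eqref{span}, it maps isomorphically onto the image of $Z_n(k^n)$ in $\overline R_n$. Let $m$ be the multiplicity of $\St_n$ in $C$. As $\overline F_{X(n)}\subset C$, the spectrum $L(n)$ occurs at most $m$ times in $X(n)$.

Conversely, $F_{L(n)}$ is projective, being a summand of $\Phi_{k^n,1}$. So an embedding $\St_n^m\to C$ lifts to a map $F_{L(n)}^m\to Z_n$. The embedding $\St_n^m\to\overline R_n$ has a retraction, which lifts to $R_n\to F_{L(n)}^m$. The resulting endomorphism of $F_{L(n)}^m$ is invertible, since $\End(F_{L(n)})$ is local. We obtain an idempotent in $J_n$ with image $F_{L(n)}^m$. By \eqref{maximal} and Theorem \ref{main}, $L(n)$ occurs exactly $m$ times in $MTO(n)$.

For $n=1$ we have $C=0$. For $n\geqslant2$, let $C_j$ have as basis the linearly independent $j$-element subsets of the dual of $k^n$. Passing to dual bases identifies $\bigoplus_{a\ne0}\delta_a$ with the simplicial boundary $C_n\to C_{n-1}$, as in \cite{LT,CLT}. The independent sets of a matroid form a complex whose reduced homology is concentrated in the top dimension \cite{Bj}. So
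$$0\lra C\lra C_n\lra C_{n-1}\lra C_{n-2}$$
is exact. By Frobenius reciprocity,
$$\Hom_G(C_j,\St_n)\cong\St_j^{\Sigma_j}\otimes\St_{n-j}^{GL_{n-j}}.$$
For $j=n,n-1,n-2$, this has dimension $s_n,s_{n-1},0$. As $\Hom_G(-,\St_n)$ is exact, $m=s_n-s_{n-1}$.

By projectivity, $n!\,s_n=\sum_{\sigma\in\Sigma_n}\chi_{\St}(\sigma)$. Let $\sigma$ have odd order and a fixed space of codimension $j$. The factors in \eqref{character} coming from non-trivial eigenvalues have $d_i\geqslant2$ and $\sum d_im_i=j$. Hence
$$\log_2|\chi_{\St}(\sigma)|\leqslant\binom{n-j}2+\frac{j(j-2)}4\leqslant\binom n2-\frac{jn}4.$$
Such a $\sigma$ is a product of $j$ transpositions, so there are at most $n^{2j}$ of them. Since $\sum_{j\geqslant1}(n^22^{-n/4})^j\to0$, we get $s_n\sim2^{n(n-1)/2}/n!$. In particular $s_{n-1}/s_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmO}(2)]
Put $E_0=k^{n+1}/k(1,\dots,1)$. The proof of Lemma \ref{symbol} gives $F_{BSO(n+1)_+}=\Phi_{E_0,\Sigma_{n+1}}$. For even $n$, the spectrum $BSO(n+1)_+$ is a summand of $X(n)$, by \cite{KZ1} and Theorem \ref{main}. Hence $b_n=\dim\St_n^{\Sigma_{n+1}}$. The same estimate gives $b_n\sim2^{n(n-1)/2}/(n+1)!$.

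Formula \eqref{character} gives $s_1=s_2=s_3=1$, $b_2=0$, and
\begin{align*}
4!\,s_4&=64-8\cdot2, & 5!\,s_5&=2^{10}-20\cdot8-24,\\
5!\,b_4&=64-20\cdot2-24, & 6!\,s_6&=2^{15}-40\cdot64+40\cdot8-144\cdot2,
\end{align*}
\begin{align*}
7!\,b_6&=2^{15}-70\cdot64+280\cdot8-504\cdot2+720,\\
7!\,s_7&=2^{21}-70\cdot2^{10}+280\cdot32-504\cdot8+720.
\end{align*}
These are the values in the table. Thus $b_n<s_n-s_{n-1}$ for $n=4,6$ and for all large even $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmO}(3)]
The inclusion $BO(n)_+\to BO(n+2)_+$ has a stable retraction \cite{MP2}. Multiplication by the class of $\R P^2$ is a map $MTO(n)\to MTO(n+2)$ which covers this inclusion in cohomology. So $X(n)$ splits off $MTO(n+2)$, and hence off $X(n+2)$. Now $X(0)=S^0$, and $X(5)$ contains $L(5)$. Thus $X(n)$ is non-trivial for $n\ne1,3$. Also $Z_1=0$, so $X(1)\simeq*$.

Suppose that $F$ is an indecomposable summand of $R_3$ contained in $Z_3$, with minimal pair $(E,Q)$. Then some $f\in Z_3(E)^Q$ is not negligible as a map to $R_3$.

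If $Q\ne1$, apply Proposition \ref{reduce}. Each $\xi$ has degree $0$ or $2$. In degree $2$, we have $f_\xi\in Z_1=0$. In degree $0$, the map $f_\xi$ factors through $\Phi_{E^Q,1}$ and is negligible. So $Q=1$.

If $\dim E=3$, then $\overline F\ne0$ by Lemma \ref{cosets}(1). It is a projective summand of $k[G/\Sigma_3]$ contained in $C$. The $\Sigma_3$-invariants of a projective module are norms, so the norm of $\Sigma_3$ is non-zero on the simple quotient of $\overline F$. But this norm kills $k$, $k^3$ and the dual of $k^3$. The only other simple module is $\St_3$, which occurs $s_3-s_2=0$ times in $C$. So $\dim E\leqslant2$.

Consider a monomial $[u]=[a][b]^2$, with $u(t_2)=u(t_3)=b$, and a map $\tau:R_3\to\Phi$. In $u_*\tau$, the terms $h:E\to k^3$ not fixed by $(23)$ cancel in pairs. The others take values in the span of $t_1$ and $t_2+t_3$, on which $u$ does not depend on $b$. So $[a][b]^2-[a][0]^2$ is negligible. This rules out $\dim E=1$, where $Z_3(E)$ is spanned by $[a]^3+[a][0]^2$ with $a\ne0$. Also $Z_3(0)=0$.

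Finally, let $\dim E=2$. Then $[a][0]^2$ factors through $\Phi_{ka,1}$, so each $[a][b]^2$ is negligible. Since $\delta_0f=0$, the only other monomial that can occur in $f$ is the product of the three variables with non-zero weight. It is $GL(E)$-invariant. Modulo singular terms, each $\tau$ therefore sends it to a multiple of $\sum_{g\in GL(E)}g$. This element of $k[GL(E)]$ is central and has square zero, so it vanishes in the semisimple algebra $\End(\Phi)/I$ of Lemma \ref{cosets}. Thus $f$ is negligible, a contradiction.
\end{proof}

\subsection{Unitary groups: Proof of Theorem \ref{thmU}}\label{sec:U}

\begin{proof}
(1) For odd $p$, both $[t]+[-t]$ and $[t]+\sum_{c\in k^\times}c[ct]$ lie in $Z_1$. So $J_n$ contains
$$e_1=\prod_{i=1}^n\tfrac12\big([t_i]+[-t_i]\big),\qquad e_2=\prod_{i=1}^n\Big([t_i]+\sum_{c\in k^\times}c[ct_i]\Big).$$
The map $e_1^*$ projects onto $k[t_1^2,\dots,t_n^2]^{\Sigma_n}$. Hence the composite $e_1B\to BU(n)_+\to BSp(n)_+$ is an equivalence. The $i$-th factor of $e_2$ multiplies $t_i^j$ by $1+\sum_cc^{j+1}$. This is $0$ if $p-1$ divides $j+1$, and is $1$ otherwise. So $e_2^*$ projects onto the stated subspace. Both summands split off $MTU(n)$, by \eqref{maximal} and Theorem \ref{main}.

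(2) Let $p\mid n+1$. If $p=2$, then $Z_n(0)=0$. By Lemma \ref{necessary} and Theorem \ref{main}, not even $S^0$ splits off $MTU(n)$.

Let $p$ be odd, and put $W=\Sigma_{n+1}$ and $E_0=k^{n+1}/k(1,\dots,1)$. As in Lemma \ref{symbol}, $F_{BSU(n+1)_+}=\Phi_{E_0,W}$. Suppose that $BSU(n+1)_+$ splits off $MTU(n)$. Then it splits off $BU(n)_+$ by Theorem \ref{main}. So there are $f\in R_n(E_0)^W$ and $\tau:R_n\to\Phi_{E_0,W}$ such that $\tau(f)$ is the identity coset $W$.

Let $q\in W$ be a product of $(n+1)/p$ disjoint $p$-cycles. The coefficient of $W$ in $\tau([u])$ is constant on $q$-orbits of monomials. It is therefore non-zero for some $q$-fixed monomial $[u]$. Choose a permutation action of $\langle q\rangle$ on $k^n$ which makes $u:k^n\to E_0$ equivariant. Then $q$ permutes the cosets $hW$ with $uh\in W$, and preserves their coefficients in $\tau$. These coefficients have non-zero sum, so one such coset is fixed. Choose its representative so that $uh=1$. We have $qh=hw$ for some $w\in W$, and applying $u$ gives $w=q$.

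Thus $E_0$ is a summand of a permutation module for $\langle q\rangle$, and $q$ has only Jordan blocks of sizes $1$ and $p$ on $E_0$. But $E_0$ is the quotient of a free module by a fixed line, so it has a block of size $p-1$. This is a contradiction.
\end{proof}

\section{The universally defined characteristic classes}\label{sec:char}
The realisation result detects characteristic classes even when they do not come from a summand.

\begin{proof}[Proof of Theorem \ref{thmchar}]
The weights of a monomial of degree $n$ span a space of dimension at most $n$. By \eqref{span}, $N$ is therefore killed by $f^*$ for every $E$ and every $f\in Z_n(E)$.

(1) Put $H=H^*\Omega_0^\infty MT\K(n)$, and let $\psi:H\to H^*BV$ be $\A$-linear. Apply Lemma \ref{necessary} to its composite with the cohomology suspension. This gives $f\in Z_n(E)$ with $\psi(\overline\nu_x)=f^*x$ for all $x$. So $\overline\nu_x$ is nilpotent for $x\in N$, by (U3).

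If $x\notin N$, choose $f\in Z_n(k^n)$ with $f^*x\ne0$, and realise it by a map $BT_+\to MT\K(n)$ using Proposition \ref{realise}. Translate the adjoint map into the base point component. It pulls $\overline\nu_x$ back to $f^*x$, a non-zero element of a polynomial ring. So $\overline\nu_x$ is not nilpotent.

(2) Let $H'$ be the quotient of $H$ by its nilradical. It is a Hopf algebra, because a tensor product of reduced algebras over $k$ is reduced. The classes $\overline\nu_x$ are primitive, and $\overline\nu_{x^p}=\overline\nu_x^{\,p}$ by $\A$-linearity. By (1), $\mathfrak n=(H^*B\K(n)/N)^{>0}$ embeds in the primitives of $H'$ as an abelian restricted Lie algebra. The induced Hopf algebra map from its restricted enveloping algebra to $H'$ is injective on primitives, and hence injective \cite[Sections 3 and 6]{MM}.

The $p$-th power map of $\mathfrak n$ is injective, since $H'$ is reduced. So the elements $x_i^{p^j}$ form a basis of $\mathfrak n$, and the enveloping algebra is polynomial on the $x_i$. This proves (2).

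(3) Let $C\subset Z_n(k^n)$ again be the subspace supported on bases, now at any prime. There are $b=|GL_n(k)|/n!$ unordered bases of $k^n$. Each of the $(p^n-1)/(p-1)$ lines imposes at most $|GL_{n-1}(k)|/(n-1)!$ linear conditions. Hence
$$\dim C\geqslant b\Big(1-\frac n{(p-1)p^{n-1}}\Big).$$

The ring $H^*B\K(n)$ is a finite module of rank $b$ over the Dickson algebra $\mathcal D=S(k^n)^{GL_n(k)}$. A basis of $C$ defines a $\mathcal D$-linear map $H^*B\K(n)\to S(k^n)^{\dim C}$ which kills $N$. By Dedekind's lemma, its components are linearly independent over the fraction field of $S(k^n)$. So its image has rank at least $\dim C$ over $\mathcal D$. For a finitely generated graded $\mathcal D$-module $M$, the ratio $\dim M^{\leqslant j}/\dim\mathcal D^{\leqslant j}$ tends to the rank of $M$. This proves (3).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bj} A. Bj\"orner, The homology and shellability of matroids and geometric lattices, in \emph{Matroid Applications}, Cambridge Univ. Press, 1992.
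\bibitem{Br} M. Brou\'e, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, \emph{Proc. Amer. Math. Soc.} 93 (1985).
\bibitem{CLT} B. Chen, Z. L\"u and Q. Tan, Equivariant bordism of 2-torus manifolds and unitary toric manifolds, arXiv:2202.11290.
\bibitem{CF} P. E. Conner and E. E. Floyd, \emph{Differentiable Periodic Maps}, Springer, 1964.
\bibitem{DW} W. G. Dwyer and C. W. Wilkerson, Smith theory revisited, \emph{Ann. of Math.} 127 (1988).
\bibitem{Eb} J. Ebert, Algebraic independence of generalized Morita-Miller-Mumford classes, arXiv:0910.1030.
\bibitem{Fe} M. Feshbach, The transfer and compact Lie groups, \emph{Trans. Amer. Math. Soc.} 251 (1979).
\bibitem{GMT} S. Galatius, I. Madsen and U. Tillmann, Divisibility of the stable Miller-Morita-Mumford classes, \emph{J. Amer. Math. Soc.} 19 (2006).
\bibitem{GMTW} S. Galatius, I. Madsen, U. Tillmann and M. Weiss, The homotopy type of the cobordism category, \emph{Acta Math.} 202 (2009).
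\bibitem{HK} J. C. Harris and N. J. Kuhn, Stable decompositions of classifying spaces of finite abelian $p$-groups, \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988).
\bibitem{Hu} J. E. Humphreys, \emph{Modular Representations of Finite Groups of Lie Type}, Cambridge Univ. Press, 2006.
\bibitem{KZ1} T. Kashiwabara and H. Zare, Splitting Madsen-Tillmann spectra I. Twisted transfer maps, arXiv:1407.7201.
\bibitem{KZ2} T. Kashiwabara and H. Zare, Splitting Madsen-Tillmann spectra II. The Steinberg idempotents and Whitehead conjecture, arXiv:1511.06738.
\bibitem{LMS} L. G. Lewis, J. P. May and M. Steinberger, \emph{Equivariant Stable Homotopy Theory}, Lecture Notes in Math. 1213, Springer, 1986.
\bibitem{LT} Z. L\"u and Q. Tan, Small covers and the equivariant bordism classification of 2-torus manifolds, arXiv:1008.2166.
\bibitem{MS} I. Madsen and C. Schlichtkrull, The circle transfer and $K$-theory, \emph{Contemp. Math.} 258 (2000).
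\bibitem{MM} J. W. Milnor and J. C. Moore, On the structure of Hopf algebras, \emph{Ann. of Math.} 81 (1965).
\bibitem{MP1} S. A. Mitchell and S. B. Priddy, Stable splittings derived from the Steinberg module, \emph{Topology} 22 (1983).
\bibitem{MP2} S. A. Mitchell and S. B. Priddy, A double coset formula for Levi subgroups and splitting $BGL_n$, in \emph{Algebraic Topology (Arcata, 1986)}, Lecture Notes in Math. 1370, Springer, 1989.
\bibitem{PS} J. S. Pedersen and A. Senger, Splitting the Madsen-Tillmann spectra $MT\theta_n$, arXiv:2503.10507.
\bibitem{RW} O. Randal-Williams, The homology of the stable nonorientable mapping class group, \emph{Algebr. Geom. Topol.} 8 (2008).
\bibitem{Sch} L. Schwartz, \emph{Unstable Modules over the Steenrod Algebra and Sullivan's Fixed Point Set Conjecture}, Univ. of Chicago Press, 1994.
\bibitem{St} R. E. Stong, Equivariant bordism and $(Z_2)^k$ actions, \emph{Duke Math. J.} 37 (1970).
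\end{thebibliography}

\end{document}
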